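\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title[Torsion in flag complexes]{A short, computer-free proof of the vertex bound\\ for torsion in flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau(d)$ be the least number of vertices of a flag complex with torsion in its $d$-th integral homology. Javadekar proved that $\tau(d)\ge d+10$, relying on two computer searches by Katzman. We give a short proof that uses only the exact sequence of a pair and the Mayer--Vietoris sequence. It also gives $\tau(d)\ge 2d+8$, which is within one of the true value for every $d\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

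A finite simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face. Let $\tau(d)$ be the least number of vertices of a flag complex $X$ such that $\widetilde H_d(X;\mathbb Z)$ has torsion, with $\tau(d)=\infty$ if there is no such complex. Since $\widetilde H_0$ is always free, $\tau(0)=\infty$.

\subsection*{Previous results}
Katzman \cite{Kat} showed by computer that flag complexes on at most ten vertices have torsion-free homology, and he classified those on eleven vertices with torsion. This gives $\tau(1)=11$ and $\tau(2)\ge12$. Adamaszek \cite{Ada}, also by computer, reproved $\tau(1)=11$ and extended the classification in degree one to twelve vertices.

Javadekar \cite{Jav} proved that $\tau(d)\ge d+10$ for all $d\ge0$. He deduced that the seventh Betti number of the Stanley--Reisner ring of a flag complex does not depend on the field, answering a question of Katzman. His proof takes the cases $d=1$ and $d=2$ from Katzman's searches. It also uses Engstr\"om's fold lemma \cite{Eng}, Kozlov's homotopy types of the independence complexes of paths and cycles \cite{Koz}, and a lemma of Terai and Hibi \cite{TH}. It ends by excluding four remaining pairs of parameters.

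\subsection*{What is new}
We prove the following from first principles.

\begin{theorem}
\textup{(a)} $\tau(1)\ge 11$. \qquad \textup{(b)} $\tau(d)\ge 2d+8$ for every $d\ge2$.

In particular, $\tau(d)\ge d+10$ for every $d\ge0$.
\end{theorem}

The last statement follows because $\tau(0)=\infty$ and $2d+8\ge d+10$ for $d\ge2$.

Part (a) is due to Katzman. To our knowledge, Section~\ref{sec:one} is its first proof without a computer. Part (b) improves Javadekar's bound for every $d\ge3$. Its proof, in Section~\ref{sec:higher}, is a single induction ending in one edge count. It replaces both the case analysis of \cite{Jav} and the eleven-vertex classification. None of the cited results is assumed in the proof of the Theorem.

Suspension preserves flagness, adds two vertices and raises the degree of homology by one. Katzman's examples therefore give $\tau(d)\le 2d+9$ for $d\ge1$. So $\tau(d)$ is $2d+8$ or $2d+9$ for every $d\ge2$; we do not decide which.

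\section{Two standard lemmas}

Unless stated otherwise, $H_d$ denotes \emph{reduced} integral homology. The complex $\{\emptyset\}$ has $H_{-1}=\mathbb Z$ and no other homology. The groups $H_{-1}$ and $H_0$ are always free.

Let $X$ be a flag complex. We write $X[A]$ for the subcomplex induced on a vertex set $A$, and $N(v)$ for the set of neighbours of a vertex $v$. Put $N[v]=N(v)\cup\{v\}$. The \emph{non-neighbours} of $v$ are the vertices outside $N[v]$. Since $X$ is flag, the star of $v$ is the cone $\st v=X[N[v]]$. Likewise, the link $\lk\sigma$ of a face $\sigma$ is the flag complex induced on the common neighbours of the vertices of $\sigma$.

If $\sigma$ is a vertex or an edge, deleting all faces that contain $\sigma$ leaves a flag complex $X-\sigma$. The deleted faces are the sets $\sigma\cup\rho$ with $\rho\in\lk\sigma$. So the chain complex of the pair $(X,X-\sigma)$ is the augmented chain complex of $\lk\sigma$, shifted by the number $s\in\{1,2\}$ of vertices of $\sigma$. This gives the exact sequence
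\begin{equation}\label{eq:les}
H_{d+1-s}(\lk\sigma)\longrightarrow H_d(X-\sigma)\longrightarrow H_d(X)\longrightarrow H_{d-s}(\lk\sigma).
\end{equation}

The first lemma is used for vertices in \cite{Kat,Ada,Jav}. We shall also use it for edges.

\begin{lemma}\label{lem:link}
If $H_d(X)$ has torsion but $H_d(X-\sigma)$ and $H_{d-s}(\lk\sigma)$ do not, then $H_{d+1-s}(\lk\sigma)\ne0$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:les} makes $H_d(X)$ an extension of one torsion-free group by another, and so torsion-free.
\end{proof}

The second lemma is due to Terai and Hibi \cite[Lemma~2.1]{TH}. We include the usual inductive proof.

\begin{lemma}\label{lem:small}
If a flag complex $X$ has $n\le 2d+2$ vertices and $H_d(X)\neq0$, then $n=2d+2$ and every vertex has exactly one non-neighbour.
\end{lemma}

\begin{proof}
Induct on $n$. If $n=0$, then $d=-1$ and the claim holds. Otherwise let $v$ be any vertex. By induction $H_d(X-v)=0$, so $H_{d-1}(\lk v)\ne0$ by \eqref{eq:les}. By induction again, $v$ has at least $2d$ neighbours. It also has a non-neighbour, since $X$ is not a cone. As $n\le 2d+2$, both counts are exact.
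\end{proof}

\section{Degree one}\label{sec:one}

The key is the familiar fact that a space covered by two open sets with trivial $H_1$ has no torsion in $H_1$.

\begin{lemma}\label{lem:cover}
Let $X$ be a flag complex, and let $A$ be a set containing all but at most three of its vertices. If $H_1(X[A])=0$, then $H_1(X)$ is torsion-free.
\end{lemma}

\begin{proof}
Let $B$ be the set of remaining vertices. Then $H_1(X[B])=0$ by Lemma~\ref{lem:small}. In the geometric realization, the open sets $U=X\setminus X[B]$ and $U'=X\setminus X[A]$ cover $X$. They deformation retract onto $X[A]$ and $X[B]$ respectively, by shrinking the other barycentric coordinates to zero. By Mayer--Vietoris, $H_1(X)$ embeds in the unreduced zeroth homology of $U\cap U'$, which is free.
\end{proof}

\begin{proof}[Proof of part \textup{(a)}]
Suppose that some flag complex on at most ten vertices has torsion in $H_1$. Choose one, $X$, with the fewest faces. Then $X$ is connected and has an edge. By Lemma~\ref{lem:link} with $d=1$ and $s=2$, \emph{the link of every edge has at least two components}.

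Let $v$ be a vertex of maximum degree $k$. Let $L=\lk v$, and let $W$ be the set of non-neighbours of $v$. Lemma~\ref{lem:cover} with $A=N[v]$ gives $|W|\ge4$, and hence $k\le5$. Since edge links are disconnected, we have two facts.
\begin{enumerate}
\item[(i)] \emph{Every vertex $x$ of $L$ has two non-adjacent neighbours in $L$.} Take them from different components of $\lk\{v,x\}$.
\item[(ii)] \emph{The ends of every edge $xy$ of $L$ have a common neighbour in $W$.} Take it from a component of $\lk\{x,y\}$ that does not contain $v$.
\end{enumerate}

Suppose that $k\le4$. By (i), each component of $L$ has at least three vertices, so $L$ is connected. Also by (i), each vertex of $L$ has at least three neighbours in $N[v]$, and hence at most one in $W$. By (ii) it has exactly one, and adjacent vertices of $L$ have the same one. So this neighbour is the same vertex $w$ for all $k$ vertices of $L$. As $k$ is the maximum degree, $w$ has no other neighbours. Thus no edge leaves $N[v]\cup\{w\}$. Since $X$ is connected, $W=\{w\}$, contradicting $|W|\ge4$.

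Hence $k=5$ and $|W|=4$. By (i), $L$ has at least five edges. By (ii) and the pigeonhole principle, there is a $w\in W$ such that $M=X[N(v)\cap N(w)]$ contains two edges of $L$.

We claim that $M$ is connected. First, $M$ contains a path on three vertices. If not, the two edges are disjoint and no edge joins them. Let $xy$ be one of them and let $z$ be the fifth vertex of $L$. By (i), both $x$ and $y$ are adjacent to $z$. But then the only neighbours of $x$ in $L$ are the adjacent vertices $y$ and $z$, contrary to (i). So the path exists. Only two vertices of $L$ lie off it, and by (i) each has a neighbour on it. As $M$ is an induced subcomplex of $L$, the claim follows.

Now put $A=N[v]\cup\{w\}$. The complex $X[A]$ is the union of the cones $v*L$ and $w*M$, which meet in $M$. So $H_1(X[A])\cong H_0(M)=0$. Only three vertices lie outside $A$, and this contradicts Lemma~\ref{lem:cover}.
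\end{proof}

\section{Higher degrees}\label{sec:higher}

Step~1 below uses decompositions due to Engstr\"om \cite{Eng} and Barmak \cite[\S3]{Bar}, which Adamaszek \cite{Ada} applied in degree one. Step~2 adapts the count that Javadekar \cite{Jav} uses for $d=3$ on twelve vertices.

\begin{proof}[Proof of part \textup{(b)}]
Let $d\ge2$. By induction, starting from part (a), we have $\tau(d-1)\ge 2d+6$. Suppose that $n=\tau(d)\le 2d+7$, and let $X$ be a flag complex on $n$ vertices with torsion in $H_d$. Since $n-2<\tau(d-1)$,
\begin{equation}\label{eq:ind}
\text{$H_{d-1}$ is torsion-free for every flag complex on at most $n-2$ vertices.}
\end{equation}
This applies to every vertex link of $X$, because $X$ is not a cone.

\smallskip
\emph{Step 1: every vertex has at least three non-neighbours.}
Suppose that the set $W$ of non-neighbours of a vertex $v$ has at most two elements. The faces outside $\st v$ are exactly those that meet $W$. If $W$ is not an edge, each such face contains exactly one vertex of $W$, so
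\[
H_d(X)\cong H_d(X,\st v)\cong\bigoplus_{w\in W}H_{d-1}(\lk w).
\]
This contradicts \eqref{eq:ind}.

If $W=\{a,b\}$ is an edge, then $X=\st v\cup Y$, where $Y=\st a\cup\st b$. The complex $Y$ is acyclic, because $\st a$, $\st b$ and their intersection $X[N[a]\cap N[b]]$ are cones. By Mayer--Vietoris, $H_d(X)\cong H_{d-1}(Z)$, where
\[
Z=\st v\cap Y=X[A]\cup X[B],\qquad A=N(v)\cap N(a),\quad B=N(v)\cap N(b).
\]
No edge of $Z$ joins $A\setminus B$ to $B\setminus A$. So every clique of $Z$ lies in $A$ or in $B$, and is therefore a face of $Z$. Thus $Z$ is a flag complex on at most $n-3$ vertices, which again contradicts \eqref{eq:ind}.

\smallskip
\emph{Step 2: counting non-edges.}
Let $G$ be the complement of the graph of $X$, and put $r=n-2d-3\le4$. In this step, degrees are taken in $G$. For every vertex $v$, Lemma~\ref{lem:link} applies by \eqref{eq:ind} and the minimality of $n$, and gives $H_d(\lk v)\ne0$. By Lemma~\ref{lem:small}, $\lk v$ has at least $2d+2$ vertices. Together with Step~1, this gives
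\[
3\le\deg v\le r\le4\qquad\text{for all } v.
\]
Some vertex has degree $r$. This is clear if $r=3$. If $r=4$, then $n=2d+7$ is odd, so the degrees cannot all be $3$.

Let $v$ be any vertex of degree $r$. Let $W$ be the set of its $r$ neighbours in $G$, and let $R$ be the vertex set of $\lk v$, so that $|R|=2d+2$. By Lemma~\ref{lem:small}, each vertex of $R$ has exactly one $G$-neighbour in $R$, and hence at least two in $W$. Each vertex of $W$ is $G$-adjacent to $v$, so it has at most $r-1$ $G$-neighbours in $R$. The number $e$ of edges of $G$ between $R$ and $W$ therefore satisfies
\[
12\le 2(2d+2)\le e\le r(r-1)\le 12 .
\]
Equality holds throughout. So $r=4$, every vertex of $W$ has degree $4$, and every vertex of $R$ has degree $3$. Since $v$ was an arbitrary vertex of degree $4$, we have shown that every $G$-neighbour of a vertex of degree $4$ has degree $4$. Any of the twelve edges between $W$ and $R$ contradicts this.
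\end{proof}

\section{Betti numbers}

The field independence results of \cite{TH}, \cite{Kat} and \cite{Jav} for total Betti numbers now follow together, without a computer.

\begin{corollary}
Let $X$ be a flag complex and $\mathsf k[X]$ its Stanley--Reisner ring over a field $\mathsf k$. For $i\le7$, the Betti number $\beta_i(\mathsf k[X])$ does not depend on $\mathsf k$.
\end{corollary}

\begin{proof}
Hochster's formula \cite{Hoc} states that
\[
\beta_i(\mathsf k[X])=\sum_A\dim_{\mathsf k}\widetilde H_{|A|-i-1}(X[A];\mathsf k),
\]
where $A$ runs over all sets of vertices. By the universal coefficient theorem, a summand can depend on $\mathsf k$ only if $H_d(X[A])$ has torsion for $d=|A|-i-1$ or $d=|A|-i-2$. In that case $\tau(d)\le|A|\le d+i+2\le d+9$, contrary to the Theorem.
\end{proof}

\end{document}
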